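\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{conj}[theorem]{Conjecture}

\numberwithin{equation}{section}

\newcommand{\ve}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}

\begin{document}

\title{The range of validity of the Jang-Kim conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $-N$ be the largest negative norm of an integer in $\Q(\sqrt D)$, $D\equiv 2,3\pmod 4$. Jang and Kim conjectured a bound, in terms of $D$ and $N$, for the norms of indecomposable integers, and Kala disproved it. We determine, up to a constant factor, how small $N$ can be in a counterexample: the conjecture holds when $N\leq(4D)^{1/3}$, and it fails for infinitely many squarefree $D$ with $N<1000(4D)^{1/3}$. We also show that arbitrarily many different norms of indecomposables can exceed the conjectured bound.
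\end{abstract}

\maketitle

\section{Introduction}

The indecomposable integers of a real quadratic field $\Q(\sqrt D)$ are those totally positive integers that are not sums of two others. They can be read off from the continued fraction of $\sqrt D$, and they are a basic tool for bounding the ranks of universal quadratic forms \cite{BK}. As in \cite{Ka}, we consider squarefree $D\equiv 2,3\pmod 4$.

Dress and Scharlau \cite{DS} bounded the norm of an indecomposable by $D$. Jang and Kim \cite{JK} lowered this to $D/N$, where $-N$ is the largest negative norm of an integer of the field. They conjectured the sharper bound $(D-a^2)/N$, where $a$ is the least nonnegative square root of $D$ modulo $N$. Kala \cite[Theorem 4]{Ka} found a counterexample, in which $N$ is about $\sqrt D/6$.

Tinkov\'a and Voutier \cite{TV} then found the smallest counterexamples, as well as infinite families of them. They proved that the conjectured bound is never exceeded by more than $2\sqrt D$, and their families show that an excess of order $\sqrt D$ does occur. Their upper bound has since been improved by Man, Pezlar and Yatsyna \cite{MPY}. An excess of order $\sqrt D$ is possible only when $N$ has order $\sqrt D$, which is as large as $N$ can be. We are not aware of any earlier infinite family of counterexamples with $N\leq D^\theta$ for a fixed $\theta<1/2$.

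In this paper we find the order of magnitude of $N$ at which the conjecture starts to fail (Theorem \ref{threshold}). A short argument shows that it is true for $N\leq(4D)^{1/3}$. Our main result is that it is false for infinitely many $D$ with $N<1000(4D)^{1/3}$, so that the critical exponent is exactly $1/3$. In these fields the excess has order $N$, which is also the largest possible.

We then show that the largest norms of indecomposables can be arranged in any prescribed order relative to the negative norms with which they are associated (Theorem \ref{patterns}). In particular, the maximum can belong to the $k$th largest negative norm of a convergent, for any $k$. That $k$ is unbounded was predicted in \cite[Section 5]{TV}, where computations reached $k=8$.

\section{The conjecture and its range of validity}

Let $D\equiv 2,3\pmod 4$ be a squarefree positive integer, so that $\Z[\sqrt D]$ is the ring of integers of $\Q(\sqrt D)$. The conjugate of $\alpha$ is $\alpha'$ and its norm is $N(\alpha)=\alpha\alpha'$. Our notation mostly follows \cite{Ka} and \cite{TV}:
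\begin{itemize}
\item $\sqrt D=[u_0,\overline{u_1,\dots,u_s}]$ with $u_s=2u_0$, and $p_i/q_i=[u_0,\dots,u_i]$, $p_{-1}=1$, $q_{-1}=0$
\item $\alpha_i:=p_i+q_i\sqrt D$ and $N_i:=|N(\alpha_i)|=(-1)^{i+1}N(\alpha_i)$
\item $T_i:=p_ip_{i-1}-Dq_iq_{i-1}$
\item $\alpha_{i,r}:=\alpha_i+r\alpha_{i+1}$
\item $M_i:=\max\{N(\alpha_{i,r}):0\leq r\leq u_{i+2}\}$ for odd $i\geq -1$
\item $N$ is the least absolute value of a negative norm from $\Z[\sqrt D]$; it equals the minimum of $N_{i+1}$ over odd $i$
\item $M$ is the largest norm of an indecomposable integer
\item $a$ is the least nonnegative integer with $a^2\equiv D\pmod N$, and $J:=(D-a^2)/N$
\end{itemize}
The letter $\ell$ always denotes a prime.

We start from the following known description; see also \cite[Proposition 1, Theorem 2]{Ka}.

\begin{prop}[\cite{DS}, \cite{JK}]\label{known}
The indecomposable integers are the $\alpha_{i,r}$ with $i\geq-1$ odd and $0\leq r\leq u_{i+2}$, and their conjugates. Their norms are
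$$N(\alpha_{i,r})=\frac{D-(T_{i+1}-rN_{i+1})^2}{N_{i+1}}.$$
\end{prop}

\begin{conj}[{\cite[Conjecture 1]{JK}}]\label{conjecture}
We have $M\leq J$.
\end{conj}

\begin{theorem}\label{threshold}
a) Conjecture \ref{conjecture} holds if $N\leq(4D)^{1/3}$. Whenever it fails,
$$M-J\leq\frac N4-\frac D{N(N+1)}.$$

b) Each of the classes $2$ and $3$ modulo $4$ contains infinitely many squarefree $D$ such that
$$N<1000\,(4D)^{1/3}\qquad\text{and}\qquad M-J>10^{-6}N.$$
\end{theorem}

\begin{proof}[Proof of a)]
Suppose that $M>J$. By Proposition \ref{known} we have $M=(D-T^2)/N_{i+1}$ for some odd $i$ and some $T\in\Z$. If $N_{i+1}=N$, then $T^2\equiv D\pmod N$, so $|T|\geq a$ and $M\leq J$. Hence $N_{i+1}\geq N+1$. Since $a\leq N/2$ and $M-J$ is an integer,
$$1\leq M-J\leq\frac D{N+1}-\frac DN+\frac N4=\frac N4-\frac D{N(N+1)}.$$
This gives $4D\leq N(N+1)(N-4)<N^3$.
\end{proof}

Part b) takes up the next two sections. In Section \ref{section family} we construct fields with $N\asymp D^{1/3}$ in which a second negative norm lies at a bounded distance from $-N$. Such a field is a counterexample provided that \emph{no} square root of $D$ modulo $N$ is small. Kala \cite{Ka} proposed to control the square roots by making $N$ prime, but this is impossible in our family. Instead, in Section \ref{section sieve} we control them by a sieve and Kloosterman sums.

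Our second result is proved in Section \ref{section patterns}.

\begin{theorem}\label{patterns}
Let $k\geq2$ and let $\pi$ be a permutation of $\{1,\dots,k\}$. Each of the classes $2$ and $3$ modulo $4$ contains infinitely many squarefree $D$ for which there are odd indices $i(1),\dots,i(k)$ with the following properties.
\begin{enumerate}
\item The $k$ smallest values of $N_{i+1}$, $i$ odd, are $N=N_{i(1)+1}<N_{i(2)+1}<\dots<N_{i(k)+1}$.
\item The $k$ largest values of $M_i$ are $M_{i(1)},\dots,M_{i(k)}$, and $M_{i(j)}<M_{i(j')}$ if and only if $\pi(j)<\pi(j')$.
\item $N$ is prime and $J=M_{i(1)}$.
\end{enumerate}
\end{theorem}

When $\pi$ is the identity, at least $k-1$ different norms of indecomposables exceed $J$, and $M=M_{i(k)}$.

\begin{remark}
By Theorem \ref{threshold}, the lower limit of $N/(4D)^{1/3}$ over all counterexamples lies between $1$ and $1000$. We do not determine its value, and we do not treat $D\equiv1\pmod 4$.
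\end{remark}

\section{Fields with two close negative norms}\label{section family}

Let $t$ be a positive integer such that
\begin{equation}\label{congruences}
t\equiv2\pmod 7,\qquad t\equiv3\pmod{17},\qquad t\equiv7\text{ or }15\pmod{32}.
\end{equation}
Then $119\mid 2t^2-1$ and $16\mid t^2-1$, and so we can define integers
$$P:=\frac{2t^2-1}{119},\qquad n:=4\cdot4352\,t^2-119^2,\qquad m:=\frac{4352P^2-t^2+1}{16},\qquad \nu:=n-4352.$$
Substituting these definitions gives
\begin{equation}\label{identities}
nP^2-m(8t)^2=-1,\qquad nt^2-476^2m=\nu .
\end{equation}
In particular $\gcd(n,m)=1$. We put $D:=nm$. We have $n\equiv3\pmod4$, while $m\equiv1\pmod 4$ for $t\equiv7\pmod{32}$ and $m\equiv2\pmod4$ for $t\equiv15\pmod{32}$. Thus $D\equiv3\pmod 4$ in the first case and $D\equiv2\pmod 4$ in the second.

The constants $4352=17\cdot16^2$ and $119=17\cdot 7$ are chosen so that both $\nu$ and $m$ factor. With
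$$L_\pm:=32t\pm33,\qquad Q_0:=1024t^2-833,\qquad Q_\pm:=32t^2\pm63t+33,$$
we have
\begin{equation}\label{factors}
n=17Q_0,\qquad \nu=17L_+L_-,\qquad m=\frac{Q_+Q_-}{16\cdot833},\qquad D=\frac{Q_0Q_+Q_-}{16\cdot 49}.
\end{equation}

\begin{prop}\label{family}
Let $t$ be sufficiently large and assume that $D$ is squarefree. Then

a) $M\geq m$,

b) $N=\nu<1000(4D)^{1/3}$, and

c) if $a\geq N/476$, then $M-J>10^{-6}N$.
\end{prop}

\begin{proof}
Extend the conjugation to $\Q(\sqrt n,\sqrt m)$ by $\sqrt n\mapsto\sqrt n$, $\sqrt m\mapsto-\sqrt m$. Let
$$\Lambda:=\Z\sqrt n+\Z\sqrt m,\qquad \eta:=P\sqrt n+8t\sqrt m,\qquad \theta:=t\sqrt n+476\sqrt m.$$
By \eqref{identities}, $\eta\eta'=-1$ and $\theta\theta'=\nu$. The map $\xi\mapsto\xi\eta$ is an additive bijection from $\Lambda$ to $\Z[\sqrt D]$, with inverse $\alpha\mapsto-\alpha\eta'$, and $N(\xi\eta)=-\xi\xi'$.

a) Let $\xi=x\sqrt n+y\sqrt m\in\Lambda$. The element $\xi\eta$ is totally positive exactly when $\xi>0>\xi'$, and this forces $y\geq1$. Hence the totally positive element $\sqrt m\,\eta$, which has $y=1$, is indecomposable. Its norm is $m$.

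b) Since $N(\theta\eta)=-\nu$, we have $N\leq\nu$. Take $\xi\in\Lambda$ with $\xi\xi'=N$ and put $\rho:=(\xi/\xi')^{1/2}$. Multiplication by the unit $\eta^2$ and conjugation both preserve $\Lambda$ and $\xi\xi'$. They replace $\rho$ by $\eta^2\rho$ and by $1/\rho$, respectively, and so we may assume that $1\leq\rho\leq\eta$. We have $|\xi|\ll t\rho$, $|\xi'|\ll t/\rho$, and
$$\sqrt n\asymp t,\qquad\theta\asymp t^2,\qquad\theta'\asymp1,\qquad\eta\asymp t^3,\qquad|\eta'|\asymp t^{-3},\qquad\sqrt D\asymp t^3.$$
Define
$$\zeta:=\begin{cases}\sqrt n&\text{if }1\leq\rho\leq t^{1/2},\\ \theta&\text{if }t^{1/2}<\rho\leq t^{3/2},\\ \eta&\text{if }t^{3/2}<\rho\leq\eta.\end{cases}$$
In each case $|\xi\zeta'|+|\xi'\zeta|\ll t^{5/2}$. But $\xi\zeta'-\xi'\zeta$ is $2\sqrt D$ times the determinant formed by the coordinates of $\zeta$ and $\xi$, so for large $t$ this determinant vanishes. Each of the three elements $\zeta$ has coprime coordinates, by \eqref{congruences} and \eqref{identities}. Therefore $\xi=j\zeta$ with $j\in\Z$, and $N$ is one of $j^2n$, $j^2\nu$, $-j^2$. As $0<N\leq\nu<n$, we conclude that $N=\nu$.

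As $t\to\infty$, we have $N\sim n\sim4\cdot4352\,t^2$ and $476^2m\sim nt^2$. Hence
\begin{equation}\label{asymptotic}
4352\,m\sim\frac{N^2}{4\cdot476^2},
\end{equation}
and $N^3/(4D)$ tends to $4352\cdot476^2=986\,058\,752<10^9$.

c) By a), b) and \eqref{asymptotic},
$$M-J\geq m-\frac{nm-a^2}N=\frac{a^2-4352\,m}N\geq\left(\frac34+o(1)\right)\frac N{476^2}>10^{-6}N.\qedhere$$
\end{proof}

It remains to find $t$ for which $D$ is squarefree and $a\geq N/476$. The next lemma turns a small value of $a$ into something that we can count.

\begin{lemma}\label{small root}
In the setting of Proposition \ref{family}, assume that $\gcd(t,33)=1$, that $L_-$ is prime, and that $a<N/476$. Then there are integers $b,c,y$ and $x_0\in\{264,-256t\}$ such that
\begin{equation}\label{bad}
\begin{gathered}
L_+=bc,\qquad 1<b\leq c,\qquad |y|\leq b,\\
cy\equiv8\pmod b,\qquad L_+L_-\,y\equiv-x_0b\pmod{476}.
\end{gathered}
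\end{equation}
\end{lemma}

\begin{proof}
The number $L:=L_+L_-=N/17$ is coprime to $2\cdot3\cdot7\cdot11\cdot17$. Its factors $L_+$ and $L_-$ differ by $66$, so they are coprime.

Since $17$ divides $N$ and $D$, it divides $a$. Thus $x:=476\,a/17$ is a multiple of $476$ with $|x|<L$. By \eqref{identities},
$$476^2D=n(nt^2-N)\equiv(4352\,t)^2\pmod N.$$
Using $256t=8L_+-264=8L_-+264$, we get
$$x^2\equiv(256t)^2\equiv264^2\pmod L.$$
As $\gcd(L,528)=1$, every prime power dividing $L$ divides $x-264$ or $x+264$. After possibly changing the sign of $x$, we can therefore write $L_+=bc$ with $1\leq b\leq c$ and
$$x\equiv-264\pmod b,\qquad x\equiv264\pmod c.$$
Moreover $x\equiv\pm264\pmod{L_-}$, because $L_-$ is prime. Put $x_0:=264$ if the sign is $+$, and $x_0:=-256t$ if it is $-$. In both cases $x_0\equiv264\pmod{L_+}$ and $x_0\equiv x\pmod{L_-}$. Hence
$$x=x_0+cL_-y\quad\text{for some }y\in\Z.$$

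This equation gives $|y|<b+|x_0|/(cL_-)<b+1$, since $c\geq\sqrt{L_+}$ and $t$ is large. Reducing it modulo $b$ gives $-264\equiv264-66cy$, that is, $cy\equiv8\pmod b$. Multiplying it by $b$ and reducing modulo $476$ gives the last congruence in \eqref{bad}.

Finally, suppose that $b=1$. The last congruence shows that $y$ is even, so $y=0$ and $476\mid x_0$. This is impossible, as $7\nmid x_0$.
\end{proof}

\section{Square roots of $D$ modulo $N$}\label{section sieve}

In this section we finish the proof of Theorem \ref{threshold}. We first put $t$ in a progression that takes care of the small primes.

Let $w:=10^5$ and $W:=(w!)^2$. Fix $t_0$ with $t_0\equiv7$ or $15\pmod{32}$, according to the desired class of $D$, and with
$$t_0\equiv2\pmod{7^2},\qquad t_0\equiv3\pmod{17^2},\qquad t_0\equiv1\pmod{33},$$
and $t_0\equiv0\pmod\ell$ for all the remaining primes $\ell\leq w$.

\begin{lemma}\label{local}
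Let $t\equiv t_0\pmod W$. Then $\gcd(L_+L_-,W)=1$. Moreover, $D$ is squarefree unless one of $Q_0,Q_+,Q_-$ is divisible by the square of a prime greater than $w$.
\end{lemma}

\begin{proof}
The $L_\pm$ are odd and $4\nmid D$. For odd $\ell\leq w$ we use the following values.
$$\begin{array}{c|c|ccccc}
\ell&t&L_+&L_-&Q_0&Q_+&Q_-\\\hline
7&2&97&31&3263&287&35\\
17&3&129&63&8383&510&132\\
3,\ 11&1&65&-1&191&128&2\\
\text{other}&0&33&-33&-833&33&33
\end{array}$$
They show that $\ell\nmid L_+L_-$, and that the exponent of $\ell$ in $Q_0Q_+Q_-$ is $2$ for $\ell=7$, $1$ for $\ell=17$, and $0$ otherwise. Hence $\ell^2\nmid D$ by \eqref{factors}.

A prime $\ell>w$ divides at most one of $Q_0,Q_+,Q_-$. Indeed, $\gcd(n,m)=1$, and if $\ell$ divided both $Q_+$ and $Q_-$, it would divide $126t$, hence $t$, hence $33$.
\end{proof}

We shall use two standard sieve estimates. Let $\mathcal A$ be a finite sequence of integers, and let $S(\mathcal A,z)$ be the number of its terms with no prime factor in $(w,z)$. Let $d$ run over the squarefree products of primes from $(w,z)$, and write the number of terms divisible by $d$ as $g(d)H+R_d$. Denote by $\omega(d)$ the number of prime factors of $d$, and put
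$$\mathfrak S:=\prod_{\ell\leq w}\left(1-\frac1\ell\right)^{-2}\prod_{\ell>w}\left(1-\frac2\ell\right)\left(1-\frac1\ell\right)^{-2}.$$
The terms $o(1)$ in the following estimates refer to $z\to\infty$ and are independent of $\mathcal A$.

If $g(d)=1/\varphi(d)$ and $2<\sigma\leq4$ is fixed, the linear sieve \cite[Chapters 11, 12]{FI} gives
\begin{equation}\label{linear}
S(\mathcal A,z)\geq\left(\frac{2e^\gamma\log(\sigma-1)}\sigma+o(1)\right)H\prod_{w<\ell<z}\left(1-\frac1{\ell-1}\right)-\sum_{d<z^\sigma}|R_d|.
\end{equation}

If $g(d)=2^{\omega(d)}/d$, Selberg's sieve \cite[Chapters 3, 5]{HR} gives
\begin{equation}\label{selberg}
S(\mathcal A,z)\leq(2+o(1))\frac{\mathfrak SH}{\log^2z}+\sum_{d<z^2}3^{\omega(d)}|R_d|.
\end{equation}
The main term here is $H$ divided by $\sum_{d<z}\prod_{\ell\mid d}\frac2{\ell-2}$. Thus omitting one prime $p$ from the sifting primes multiplies it by at most $p/(p-2)$.

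For large $X$, let $\mathcal T$ be the set of $t\in(X,2X]$ such that $t\equiv t_0\pmod W$, $L_-$ is prime, and $L_+$ has no prime factor smaller than $X^{1/5}$. We measure its subsets against
$$Z:=\frac{\mathfrak SX}{W\log^2X}.$$

\begin{lemma}\label{lower}
For large $X$ we have $|\mathcal T|>1.6Z$.
\end{lemma}

\begin{proof}
Let $\mathcal A$ consist of the numbers $L_+=L_-+66$, where $t\in(X,2X]$, $t\equiv t_0\pmod W$, and $L_-$ is prime. Here $L_-$ runs over the primes of one reduced class modulo $32W$ in an interval of length $32X$. By the Bombieri--Vinogradov theorem we can take $g(d)=1/\varphi(d)$ and $H\sim X/(\varphi(W)\log X)$, with $\sum_{d<X^{1/2-\ve}}|R_d|\ll_\ve X/\log^3X$.

Let $z=X^{1/5}$. By Mertens' theorem, the product in \eqref{linear} is asymptotic to $\mathfrak S\,\varphi(W)e^{-\gamma}/(W\log z)$. Letting $\sigma$ approach $5/2$ from below, we obtain
$$|\mathcal T|\geq(4\log(3/2)+o(1))Z,$$
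and $4\log(3/2)>1.62$.
\end{proof}

\begin{lemma}\label{squarefree}
For large $X$, there are at most $0.01Z$ elements $t\in\mathcal T$ for which $D$ is not squarefree.
\end{lemma}

\begin{proof}
By Lemma \ref{local}, for such $t$ there are a prime $p>w$ and $Q\in\{Q_0,Q_+,Q_-\}$ with $p^2\mid Q(t)$. The prime $p$ divides neither the discriminant nor the leading coefficient of $Q$. So for a given $p$, the number $t$ lies in one of at most $6$ classes modulo $p^2$.

First let $p\leq\log^3X$. In each resulting class modulo $Wp^2$ we sift the values $L_+L_-$ by \eqref{selberg}, omitting the prime $p$. We take $z=X^{1/9}$ and $H=X/(Wp^2)$, so that $|R_d|\leq2^{\omega(d)}$. The class then contains at most
$$\frac{(162+o(1))Z}{p(p-2)}+O(X^{1/4})$$
elements of $\mathcal T$. These primes therefore contribute at most $(972/(w-1)+o(1))Z$, and $972/(w-1)<0.0098$.

The primes with $\log^3X<p\leq X/\log^3X$ contribute at most $\sum_p6(X/p^2+1)\ll X/\log^3X=o(Z)$.

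For $p>X/\log^3X$ we use Estermann's argument \cite{Es}. We have $Q(t)=vp^2$ with $1\leq v\ll\log^6X$. Completing the square gives $x^2-v^*p^2=\Delta$, where $\Delta\neq0$ is the discriminant of $Q$, $v^*$ is a fixed positive multiple of $v$, and the positive integer $x\ll X$ determines $t$. If $v^*$ is a square, there are $O(1)$ solutions. Otherwise $x+p\sqrt{v^*}$ lies between $1$ and $O(X)$ and generates one of $O(1)$ ideals of norm $|\Delta|$ in $\Q(\sqrt{v^*})$. Every real quadratic unit greater than $1$ is at least $(1+\sqrt5)/2$, so there are $O(\log X)$ solutions, uniformly in $v$. Hence these primes contribute $O(\log^7X)=o(Z)$.
\end{proof}

To count the solutions of \eqref{bad} we need the following standard consequence of Weil's bound. The use of Kloosterman sums to locate the roots of quadratic congruences goes back to Hooley \cite{Ho}.

\begin{lemma}\label{kloosterman}
Let $b>1$ be odd. Let $\mathcal C$ and $\mathcal Y$ be finite arithmetic progressions with differences coprime to $b$, and assume that $|\mathcal Y|\leq b$. Let $\mathcal Y^*$ be the set of $y\in\mathcal Y$ coprime to $b$. Then
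$$\#\{(c,y)\in\mathcal C\times\mathcal Y:cy\equiv8\ (\mathrm{mod}\ b)\}=\frac{|\mathcal C||\mathcal Y^*|}b+O_\ve(b^{1/2+\ve}).$$
\end{lemma}

\begin{proof}
Write $e_b(x)=\exp(2\pi ix/b)$ and let $\bar y$ be the inverse of $y$ modulo $b$. The count equals
$$\frac1b\sum_{h\bmod b}\ \sum_{c\in\mathcal C}e_b(hc)\sum_{y\in\mathcal Y^*}e_b(-8h\bar y),$$
and $h=0$ gives the main term.

For a progression $\mathcal P$ with difference $f$ coprime to $b$, and for $h\not\equiv0\pmod b$, we have $|\sum_{x\in\mathcal P}e_b(hx)|\leq\|hf/b\|^{-1}$. By Weil's bound \cite[Corollary 11.12]{IK}, the Kloosterman sums satisfy $|K(j,-8h;b)|\leq\tau(b)\gcd(h,b)^{1/2}b^{1/2}$, where $\tau$ is the divisor function. Hence
$$\sum_{y\in\mathcal Y^*}e_b(-8h\bar y)=\frac1b\sum_{j\bmod b}K(j,-8h;b)\sum_{y\in\mathcal Y}e_b(-jy)\ll\gcd(h,b)^{1/2}b^{1/2+\ve/2}.$$
Applying the bound for progressions to $\mathcal C$ as well, we see that the terms $h\not\equiv0$ contribute
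$$\ll b^{1/2+\ve/2}\sum_{1\leq h\leq b/2}\frac{\gcd(h,b)^{1/2}}h\ll b^{1/2+\ve}.\qedhere$$
\end{proof}

\begin{prop}\label{few bad}
For large $X$, there are at most $1.5Z$ elements $t\in\mathcal T$ for which \eqref{bad} has a solution with $x_0\in\{264,-256t\}$.
\end{prop}

\begin{proof}
In such a solution, $1<b\leq9X^{1/2}$ and $b$ has no prime factor smaller than $X^{1/5}$. Thus $b$ is either a prime, or a product of two primes from $[X^{1/5},9X^{3/10}]$. By Mertens' theorem, the sum over all these $b$ satisfies
\begin{equation}\label{sum b}
\sum_b\frac1b\leq\log\frac52+\left(\log\frac32\right)^2+o(1)<1.09.
\end{equation}

Fix $b$ and one of the two choices of $x_0$. Since $476\mid W$, the residues of $x_0$ and $L_+L_-$ modulo $476$ do not depend on $t$, and the second one is invertible. So $y$ lies in a fixed progression $\mathcal Y$ with difference $476$ and at most $2b/476+1$ terms. The number $c=(32t+33)/b$ lies in a fixed progression $\mathcal C$ with difference $32W$ and $X/(Wb)+O(1)$ terms.

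Let $\mathcal A$ be the sequence of the numbers $c(bc-66)$, indexed by the pairs $(c,y)\in\mathcal C\times\mathcal Y$ with $cy\equiv8\pmod b$, and let $z=X^{1/9}$. The pair $(c,y)$ determines $t$. If $t\in\mathcal T$, then $c(bc-66)=cL_-$ has no prime factor below $z$. So it is enough to bound $S(\mathcal A,z)$.

A squarefree product $d$ of primes from $(w,z)$ is coprime to $66bW$. Hence the condition $d\mid c(bc-66)$ selects $2^{\omega(d)}$ subprogressions of $\mathcal C$, each with difference $32Wd$ and $X/(Wbd)+O(1)$ terms. By Lemma \ref{kloosterman}, we can apply \eqref{selberg} with
$$H=\frac{X|\mathcal Y^*|}{Wb^2}\leq\left(\frac2{476}+o(1)\right)\frac X{Wb},\qquad R_d\ll2^{\omega(d)}b^{1/2+\ve}.$$
This gives, uniformly in $b$,
$$S(\mathcal A,z)\leq\left(\frac{324}{476}+o(1)\right)\frac Zb+O\left(X^{2/9+1/4+\ve}\right).$$
We sum over $b$ and over the two choices of $x_0$. By \eqref{sum b}, the total is at most
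$$\left(\frac{648}{476}\cdot1.09+o(1)\right)Z+O\left(X^{35/36+\ve}\right)<1.5Z.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{threshold}b)]
Let $X$ be large. By Lemmas \ref{lower} and \ref{squarefree} and Proposition \ref{few bad}, there are at least $0.09Z$ elements $t\in\mathcal T$ for which $D$ is squarefree and \eqref{bad} has no solution. For these $t$ we have $a\geq N/476$ by Lemma \ref{small root}, and Proposition \ref{family} gives both required inequalities. The class of $D$ modulo $4$ was prescribed by the choice of $t_0$, and $D\to\infty$ as $X\to\infty$.
\end{proof}

\section{Orderings of large norms}\label{section patterns}

In this section we prove Theorem \ref{patterns}. We begin with closed forms of the expansions in \cite[Sections 3, 4]{Ka}. For odd $i$ put
$$\phi_i:=[0,u_{i+1},u_i,\dots,u_1,\overline{u_s,u_{s-1},\dots,u_1}],\qquad\psi_i:=[0,u_{i+3},u_{i+4},\dots],$$
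and $\lambda_i:=u_{i+2}+\phi_i+\psi_i$.

\begin{lemma}\label{closed}
For odd $i$ we have $N_{i+1}=2\sqrt D/\lambda_i$ and $2M_i/\sqrt D\leq\lambda_i$. If $u_{i+2}$ is even, then $a_i:=N_{i+1}|\phi_i-\psi_i|/2$ is an integer smaller than $N_{i+1}/2$, and
$$M_i=\frac{D-a_i^2}{N_{i+1}}=\frac{\sqrt D}2\left(\lambda_i-\frac{(\phi_i-\psi_i)^2}{\lambda_i}\right).$$
\end{lemma}

\begin{proof}
By \cite[Proposition 5b)]{Ka}, the complete quotient $u_{i+2}+\psi_i$ equals $(T_{i+1}+\sqrt D)/N_{i+1}$. Its continued fraction is purely periodic, so its conjugate is $-\phi_i$ by Galois' theorem \cite{Pe}. Taking the difference and the sum of the two conjugates, we get
$$\frac{2\sqrt D}{N_{i+1}}=\lambda_i,\qquad\frac{T_{i+1}}{N_{i+1}}=\frac{u_{i+2}}2+\frac{\psi_i-\phi_i}2.$$
Since $|\psi_i-\phi_i|<1$, the claims follow from Proposition \ref{known}.
\end{proof}

Kala's counterexample rests on the identity $\frac12+\frac16=\frac13+\frac13$. We extend his idea by using $k$ decompositions of a single fraction. Let $G:=2^{k+1}$, and for $1\leq j\leq k$ put
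$$A_j:=G+2^{\pi(j)},\qquad B_j:=G+\frac{G^2}{2^{\pi(j)}},\qquad d_j:=\frac1{A_j}-\frac1{B_j}.$$
Then $A_j$ and $B_j$ are even, and $1/A_j+1/B_j=1/G$. The number $d_j=2/A_j-1/G$ is positive and strictly decreases as $\pi(j)$ increases.

Fix $\ve>0$ such that $k\ve<|d_j^2-d_{j'}^2|$ for all $j\neq j'$. For a large even integer $U$, let
$$C_j:=\left\lfloor\frac{U(A_j^{-2}+B_j^{-2})}{1+j\ve}\right\rfloor<\frac U4.$$
Put $h:=6k+3$ and $s:=2h$, and define a symmetric sequence $u_1,\dots,u_{s-1}$ by
\begin{equation}\label{word}
\begin{gathered}
(u_1,\dots,u_{h-1}):=(1,1,\ C_1,A_1,U,B_1,C_1,2,\ \dots,\ C_k,A_k,U,B_k,C_k,2),\\
u_h:=2,\qquad u_{s-i}:=u_i.
\end{gathered}
\end{equation}
Finally, let $i(j):=6j-3$, so that $u_{i(j)+2}=U$.

\begin{prop}\label{ordering}
If $U$ is large enough in terms of $k$ and $\ve$, then (1) and (2) of Theorem \ref{patterns} hold whenever $\sqrt D=[u_0,\overline{u_1,\dots,u_{s-1},2u_0}]$ with the sequence \eqref{word}.
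\end{prop}

\begin{proof}
The implied constants below depend only on $k$ and $\ve$. For $i=i(j)$ we have
$$\phi_i=\frac1{A_j}-\frac1{A_j^2C_j}+O(U^{-2}),\qquad\psi_i=\frac1{B_j}-\frac1{B_j^2C_j}+O(U^{-2}).$$
By the choice of $C_j$ and by Lemma \ref{closed},
\begin{align*}
\frac{2\sqrt D}{N_{i+1}}=\lambda_i&=U+\frac1G-\frac{1+j\ve}U+O(U^{-2}),\\
\frac{2M_i}{\sqrt D}&=U+\frac1G-\frac{1+j\ve+d_j^2}U+O(U^{-2}).
\end{align*}
Hence $N_{i(j)+1}$ increases with $j$, and by the choice of $\ve$, $M_{i(j)}$ increases with $\pi(j)$.

Every other odd $i$ with $u_{i+2}=U$ arises from some $i(j)$ by periodicity and by the symmetry of the period. These operations at most interchange $\phi_i$ and $\psi_i$, so they give the same $N_{i+1}$ and $M_i$. For the remaining odd $i$ we have $\lambda_i<U/4+2$, because the partial quotient $2u_0$ occurs only at even positions. By Lemma \ref{closed}, these indices give larger values of $N_{i+1}$ and smaller values of $M_i$.
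\end{proof}

It remains to realize the sequence \eqref{word} with $D$ squarefree and $N=N_4$ prime. We follow the plan sketched at the end of \cite{Ka}, using the sieve argument of Mirsky \cite{Mi}.

\begin{proof}[Proof of Theorem \ref{patterns}]
Fix $U$ as in Proposition \ref{ordering}. Write $E(u)=\left(\begin{smallmatrix}u&1\\1&0\end{smallmatrix}\right)$ and
$$S:=E(1)E(u_{h-1})\cdots E(u_1)=\begin{pmatrix}P&P^*\\Y&Y^*\end{pmatrix}.$$
Then $PY^*-P^*Y=-1$, as $h$ is odd, and $Y=q_{h-1}$. Since $q_2=2$ and $u_4,u_6,\dots,u_{h-1}$ are even, both $q_4$ and $Y$ are even. From $E(1)E(0)E(1)=E(2)$ we get $E(u_1)\cdots E(u_{s-1})=S^{\mathsf T}E(0)S$. Hence, for any $u_0\geq 1$,
$$q_{s-1}=2PY,\qquad p_{s-1}=2u_0PY+PY^*+P^*Y.$$

As $\gcd(P,Y)=1$, the equation $nP^2-mY^2=-1$ has integer solutions
$$n=n_0+Y^2t,\qquad m=m_0+P^2t\qquad(t\in\Z).$$
Each of them satisfies $(nP-Y^*)P=(mY-P^*)Y$, and so
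$$nP=Y^*+u_0Y,\qquad mY=P^*+u_0P$$
for an integer $u_0$, which is positive for large $t$. With this $u_0$ and $D:=nm$ we have $p_{s-1}=nP^2+mY^2$, and therefore $p_{s-1}^2-Dq_{s-1}^2=1$. On the other hand, since \eqref{word} is symmetric, $[u_0,\overline{u_1,\dots,u_{s-1},2u_0}]$ is the square root of a rational number $D^*$ with $p_{s-1}^2-D^*q_{s-1}^2=(-1)^s=1$ (see \cite{Pe}). Thus $D^*=D$.

Next we compute $N_4$. Write $p_4=u_0q_4+r$, where $r$ and $q_4$ are coprime and independent of $t$. Then
$$x:=p_4P-q_4mY=rP-q_4P^*,\qquad y:=q_4nP-p_4Y=q_4Y^*-rY$$
are also coprime and independent of $t$, and
$$N_4=(p_4^2-Dq_4^2)(nP^2-mY^2)=nx^2-my^2.$$
This is a linear polynomial in $t$ with leading coefficient $g:=Y^2x^2-P^2y^2$. The identities $Y^2N_4=ng-y^2$ and $P^2N_4=mg-x^2$ show that $g>0$ and $\gcd(N_4,g)=1$.

Since $Y$ and $y$ are even, $n\equiv3\pmod4$ and $N_4$ is odd. Since $P$ is odd, we can fix $t$ modulo $4$ so that $D$ lies in the desired class. For an odd prime $\ell$, at most $\ell$ classes of $t$ modulo $\ell^2$ have $\ell\mid N_4$. At most two classes have $\ell^2\mid D$, because $\gcd(n,m)=\gcd(n,Y)=\gcd(m,P)=1$. As $\ell+2<\ell^2$, we can fix $t$ modulo $900$ so that in addition $\gcd(N_4,30)=1$, $9\nmid D$ and $25\nmid D$.

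By the prime number theorem for progressions, the number of positive $t\leq X$ in this class with $N_4$ prime is asymptotic to $V:=gX/(\varphi(900g)\log X)$. By the Brun--Titchmarsh inequality, the number of these for which $\ell^2\mid D$ with some $7\leq\ell\leq\log^2X$ is at most
$$(4+o(1))V\sum_{\ell\geq7}\frac1{\ell(\ell-1)}\leq\left(\frac23+o(1)\right)V.$$
A prime $\ell>\log^2X$ with $\ell^2\mid n$ or $\ell^2\mid m$ is $O(\sqrt X)$, so such primes exclude only $O(X/\log^2X+\sqrt X)=o(V)$ values of $t$. Hence there are infinitely many $t$ with $D$ squarefree and $N_4$ prime.

For these $t$, Proposition \ref{ordering} gives (1) and (2); in particular $N=N_4$. By Lemma \ref{closed}, $a_3$ is a square root of $D$ modulo the prime $N$, and $0\leq a_3<N/2$. Therefore $a=a_3$ and $J=M_3=M_{i(1)}$, which proves (3).
\end{proof}

\end{document}
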